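\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
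\newcommand{\fsp}{\mathfrak{sp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Generalized polarizations in four variables]{Generalized polarizations in four or more variables, with applications to Invariant Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every Laplacian algebra on a Euclidean space $V$ and every $k\geq 4$, the generalized polarizations on $V^k$ form the full algebra of invariants of a compact group. This removes, for $k\geq4$, the normal spaces hypothesis from a theorem of Mendes and Radeschi. As a consequence, four vector variables suffice to recognize the algebras of invariants of compact groups, in any dimension. We also extend their maximality theorem to all algebras of polynomials preserved by the Laplacian.
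\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Laplacian algebras and polarizations}
Let $V$ be a Euclidean vector space, and $\R[V]$ its algebra of polynomial functions. All sub-algebras are assumed to contain the constants. A sub-algebra $A\subset\R[V]$ is \emph{Laplacian} if $\Delta A\subset A$ and the squared norm $r^2$ lies in $A$. Mendes and Radeschi \cite{MR20,MR23} showed that these are exactly the algebras of basic polynomials of infinitesimal manifold submetries, that is, of partitions of $V$ into equidistant closed submanifolds one of which is the origin. The orbits of a closed subgroup of $\OO(V)$ form such a partition, called \emph{homogeneous}. Many others are known, for instance among isoparametric foliations.

Two objects are attached to a Laplacian algebra $A$ in \cite{MR23}. One is the compact group
\[ \OO(A)=\{g\in\OO(V)\mid f\circ g=f \text{ for all } f\in A\}.\]
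The other is the algebra $A^{(k)}\subset \R[V^k]$ of \emph{generalized polarizations}. It is obtained from the functions $f(x_1)$, for $f\in A$, and the inner products $\scal{x_a,x_b}$, by repeatedly taking linear combinations, products and Laplacians. All its elements are invariant under the diagonal action of $\OO(A)$.

\subsection*{Homogeneity}
Mendes and Radeschi proved that $A^{(k)}=\R[V^k]^{\OO(A)}$ under the hypothesis, called $k$-NS, that $V$ is spanned by the normal spaces to the leaves at $k$ generic points. They asked whether this hypothesis is needed when $k\geq2$ \cite[Section 5]{MR23}. If the generic leaves have codimension $c$, then $k$-NS forces $k\geq \dim(V)/c$, so no fixed $k$ satisfies it for all $A$. For arbitrary $A$, their theorem gives the equality when $k\geq\dim(V)$. Our main result replaces $\dim(V)$ with $4$:

\begin{maintheorem}\label{MT:hom}
Let $A\subset\R[V]$ be any Laplacian algebra, and let $k\geq4$. Then
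\[A^{(k)}=\R[V^k]^{\OO(A)}.\]
\end{maintheorem}

The equality fails for $k=1$ in every inhomogeneous example. We do not settle the cases $k=2,3$. Remark \ref{R:albert} explains why our proof stops at $4$.

\subsection*{Application to First Fundamental Theorems}
The next statement answers, for $k\geq4$, the question posed in the Introduction of \cite{MR23}.

\begin{maincor}\label{MC:FFT}
Let $G\subset\OO(V)$ be a closed subgroup which is maximal among the subgroups with the same orbits, and let $\mathcal S\subset\R[V]$ be any set whose pointwise stabilizer in $\OO(V)$ is $G$, for example $\mathcal S=\R[V]^G$. For $k\geq 4$, the smallest Laplacian algebra containing the inner products and the functions $f(x_1)$, $f\in\mathcal S$, is $\R[V^k]^G$.
\end{maincor}

The invariants of fewer than four vectors are then found by setting variables equal to zero. For $\mathcal S=\R[V]^G$, the conclusion was known under $k$-NS, which holds for all $k\geq2$ if the identity component of $G$ is a torus \cite{MR23}. Earlier results of a similar kind are due to Iltyakov \cite{Iltyakov98}, who generated the invariants of automorphism groups of certain simple algebras with Laplace operators, and to Schrijver \cite{Schrijver08}, who generated invariant tensors with arbitrary contractions.

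\subsection*{Inverse Invariant Theory}
In \cite{MR23} the algebras of invariants of finite groups are characterized, and a homogeneity test is given which in general uses $\dim(V)$ vector variables. Four variables are always enough:

\begin{maincor}\label{MC:IIT}
For a sub-algebra $A\subset\R[V]$, the following are equivalent.
\begin{enumerate}[(a)]
\item $A=\R[V]^G$ for some compact subgroup $G\subset \OO(V)$.
\item $A$ is Laplacian, and it equals the restriction of $A^{(4)}$ to $V\times0\times0\times0$.
\item $A$ is the restriction to $V\times0\times0\times0$ of some sub-algebra of $\R[V^4]$ that contains the inner products and is preserved by $\Delta$.
\end{enumerate}
\end{maincor}

\subsection*{Maximality}
A sub-algebra is \emph{maximal} if it contains every polynomial that is constant on its common level sets. The first main theorem of \cite{MR23} says that Laplacian algebras are maximal. Lin, Mendes and Radeschi \cite{LMR25} have since proved an analogue on compact homogeneous spaces. In Euclidean space, we show by a short reduction to \cite{MR23} that the hypothesis $r^2\in A$ can be dropped:

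\begin{maintheorem}\label{MT:max}
Every sub-algebra $A\subset\R[V]$ with $\Delta A\subset A$ is maximal. After a translation of $V$, it is the pull-back of a Laplacian algebra on a subspace $E$ by the orthogonal projection $V\to E$.
\end{maintheorem}

\subsection*{Sketch of the proof}
To prove Theorem \ref{MT:hom} it is enough, as in \cite{MR23}, to show that $A^{(k)}$ separates generic orbits. The first $k-1$ vectors generate a subspace $W\subset V$ under linear combinations and the maps $\nabla f$, $f\in A$. Using the last vector as a test variable, one sees that $A^{(k)}$ determines $W$, together with the restriction of $A$ to it, up to isometry. The problem is to extend such an isometry to an element of $\OO(A)$ when $N=W^\perp$ is non-zero.

Moving the generators in the directions of $N$ produces many linear maps $W\to N$, and pairs of these produce infinitesimal automorphisms of $W$. So a compact group $K$ acts on $W$, even if $A$ is inhomogeneous. We study the focal points of the $K$-orbits. When there are at least three generators, the classification of transitive actions on spheres forces the relevant focal directions to be orthogonal. This has two consequences. The elements of $A$ are determined by their $2$-jets along $W$, and those $2$-jets are in turn determined by $A^{(k)}$.

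\subsection*{Organization of the paper}
Section \ref{S:max} recalls what we use from \cite{MR23} and proves Theorem \ref{MT:max}. Section \ref{S:subspaces} introduces the subspaces $W$, Section \ref{S:focal} treats focal points, and Section \ref{S:rigidity} draws the consequences for $A$. Theorem \ref{MT:hom} and its corollaries are proved in Section \ref{S:pol}.

\section{Algebras preserved by the Laplacian are maximal}\label{S:max}

We will use the following results of Mendes and Radeschi.

\begin{theorem}[{\cite[Sections 2 and 4]{MR23}}]\label{T:MR}
Let $B\subset\R[V]$ be a Laplacian algebra.
\begin{enumerate}[(a)]
\item $B$ is maximal.
\item Suppose $B\subset\R[V]^G$ for a closed subgroup $G\subset\OO(V)$. If some non-empty open set is a union of common level sets of $B$, each of which is a single $G$-orbit, then $B=\R[V]^G$.
\end{enumerate}
\end{theorem}

Let $\Gamma_i(f,h)=\scal{D^if,D^ih}$ be the full contraction of the $i$-th derivatives. Since $\Gamma_0(f,h)=fh$ and
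\begin{equation}\label{E:Gamma}
2\Gamma_{i+1}(f,h)=\Delta\Gamma_i(f,h)-\Gamma_i(\Delta f,h)-\Gamma_i(f,\Delta h),
\end{equation}
an algebra preserved by $\Delta$ is closed under every $\Gamma_i$.

\begin{proof}[Proof of Theorem \ref{MT:max}]
We may assume $A\neq\R$. The top-degree components of the elements of $A$ span a graded algebra $\bar A$, which is preserved by $\Delta$. Let $E^\perp$ be the space of directions in which all elements of $\bar A$ are constant, and let $\pi$ be the orthogonal projection onto $E$.

If $f\in\bar A$ is homogeneous of degree $d\geq1$, then $\Gamma_{d-1}(f,f)$ is a non-negative quadratic form, and its kernel consists of the directions in which $f$ is constant. Adding finitely many such forms gives $\scal{Mv,v}\in\bar A$, with $M$ symmetric and $\ker M=E^\perp$. Applying $\Gamma_1$ gives $\scal{M^iv,v}\in\bar A$ for all $i\geq1$, and therefore $|\pi v|^2\in\bar A$.

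Thus $A$ contains a polynomial $h(v)=|\pi v|^2+\scal{a,v}$. Now $\Gamma_1(h,h)$ differs from $4|\pi(v+a/2)|^2$ by a constant. After a translation, which does not change $\bar A$, we have $|\pi v|^2\in A$.

The operator $\frac12\Gamma_1(|\pi v|^2,\cdot)$ is the Euler operator in the $E$-variables. Hence $A$ is spanned by polynomials $f$ that are homogeneous in these variables, say of degree $d$. The top-degree component of such an $f$ depends only on $\pi v$, so $f$ has total degree $d$. This means that $f$ itself depends only on $\pi v$. So $A$ is the pull-back of a Laplacian algebra on $E$. A polynomial which is constant on the level sets of $A$ is constant along $E^\perp$, and it belongs to $A$ by Theorem \ref{T:MR}(a).
\end{proof}

\section{Subspaces generated by gradients}\label{S:subspaces}

Fix a Laplacian algebra $A\subset\R[V]$ and an integer $j\geq3$. Linear maps act on tuples of vectors entry by entry.

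\subsection{Definitions}
Let $\M$ be the smallest real vector space of polynomial maps $V^j\to V$ which contains the $j$ projections, and contains $\nabla f\circ m$ whenever $f\in A$ and $m\in\M$.

\begin{definition}
The subspace \emph{generated} by $p=(x_1,\ldots,x_j)\in V^j$ is
\[W_p=\{m(p)\mid m\in\M\}.\]
We call $p$ \emph{regular} if $\dim W_p$ is as large as possible.
\end{definition}

These subspaces play a role similar to that of the generalized sections of an isometric action \cite{GOT04}. The regular tuples form a non-empty Zariski-open set, over which the $W_p$ form a smooth vector bundle.

Fix a regular $p$, and write $W=W_p$ and $N=W^\perp$. For $f\in A$ we have $\nabla f(W)\subset W$. Hence, for $w\in W$, the symmetric operator $\Hess f(w)$ preserves $W$ and $N$. Let $\E\subset\End(N)$ be the associative algebra generated by all the $\Hess f(w)|_N$. It contains the identity and is closed under transposition. By the chain rule, every partial differential $\partial_am(p)\in\End(V)$ of an element $m\in\M$ preserves $W$ and $N$, and its restriction to $N$ lies in $\E$.

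\subsection{Derivations}
Let $\fm=\fm(W)$ be the space of linear maps $X:W\to N$ such that
\begin{equation}\label{E:der}
X\nabla f(w)=\Hess f(w)Xw\qquad\text{for all } f\in A,\ w\in W.
\end{equation}
Let $K$ be the identity component of the group of all elements of $\OO(W)$ that preserve $f|_W$ for every $f\in A$, and let $\fk$ be its Lie algebra. For linear maps $X,Y$ between two Euclidean spaces, put
\[\Omega(X,Y)=X^TY-Y^TX.\]

\begin{lemma}\label{L:der}
The map $X\mapsto Xp$ is an isomorphism $\fm\to N^j$, and $Xm(p)=dm_p(Xp)$ for all $m\in\M$. Moreover, $\Omega(X,Y)\in\fk$ for all $X,Y\in\fm$.
\end{lemma}
\begin{proof}
The formula follows from \eqref{E:der} by induction on the construction of $m$, and it gives injectivity. For surjectivity let $n\in N^j$, so that $dm_p(n)\in N$ for all $m\in\M$. If $m(p)=0$, then $m$ is a section of the bundle above that vanishes at $p$. Hence $dm_p$ takes values in $W$, and $dm_p(n)=0$. So $Xm(p)=dm_p(n)$ defines a linear map $W\to N$ with $Xp=n$, and it satisfies \eqref{E:der} by the chain rule. Finally,
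\[\scal{\Omega(X,Y)w,\nabla f(w)}=\scal{Yw,\Hess f(w)Xw}-\scal{Xw,\Hess f(w)Yw}=0.\qedhere\]
\end{proof}

\subsection{Parallel transport}\label{SS:transport}
Let $X\in\fm$. For small $t$, let $p(t)$ be the curve of regular tuples with $p(0)=p$ whose velocity is the orthogonal projection of $Xp$ to $N_t^j$. Here $W_t=W_{p(t)}$ and $N_t=W_t^\perp$. Let $\Pi_t$ be the orthogonal projection onto $W_t$, and define $g_t\in\OO(V)$ by $g_0=I$ and $\dot g_t=[\dot\Pi_t,\Pi_t]g_t$. Then
\[g_tW=W_t,\qquad \dot g_tW\subset N_t,\qquad \dot g_tN\subset W_t.\]
For $m\in\M$, the curve $g_t^{-1}m(p(t))$ lies in $W$ and has velocity in $N$, so $m(p(t))=g_tm(p)$. In particular $\dot g_0$ is the skew-symmetric operator $\tilde X$ which equals $X$ on $W$ and $-X^T$ on $N$. Since $\nabla f(g_tw)\in W_t$, we also have
\begin{equation}\label{E:const}
f(g_tw)=f(w)\qquad\text{for all } f\in A,\ w\in W.
\end{equation}

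Put $\fm(t)=g_t^{-1}\fm(W_t)g_t\subset\Hom(W,N)$. By \eqref{E:const} and Lemma \ref{L:der}, $\Omega$ maps $\fm(t)\times\fm(t)$ into the same Lie algebra $\fk$ for all $t$. Given $Y\in\fm$, let $Y_t\in\fm(t)$ be the element with $Y_tp=Yp$, and define
\[b(X,Y)=\tfrac{d}{dt}\big|_{t=0}Y_t\in\Hom(W,N).\]

\begin{lemma}\label{L:b}
The map $b$ is bilinear and symmetric. For $f\in A$, $w\in W$ and $n\in N$,
\[D^3f(w)(Xw,Yw,n)=\scal{b(X,Y)\nabla f(w)-\Hess f(w)\,b(X,Y)w,\ n}.\]
\end{lemma}
\begin{proof}
Differentiating $Y_tm(p)=g_t^{-1}dm_{p(t)}(g_tYp)$ gives
\[b(X,Y)m(p)=-\tilde X\,dm_p(Yp)+d^2m_p(Xp,Yp)+dm_p(\tilde XYp).\]
The left-hand side is in $N$, while the first and last terms on the right are in $W$. So $b(X,Y)m(p)$ is the $N$-component of $d^2m_p(Xp,Yp)$. This proves the first statement. The second is the chain rule for $\nabla f\circ m$, where $m(p)=w$.
\end{proof}

\section{Focal points}\label{S:focal}

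In this section we only use the following data: Euclidean spaces $W$ and $N\neq0$, a compact connected group $K\subset\OO(W)$, and a subspace $\fm\subset\Hom(W,N)$ such that
\begin{itemize}
\item[(H1)] $\Omega(X,Y)\in\fk$ for all $X,Y\in\fm$;
\item[(H2)] for some, hence for a generic, triple $(x,w,w')\in W^3$, the evaluation map $\fm\to N^3$ is onto.
\end{itemize}
The spaces $\fm(t)$ above satisfy both conditions, because $j\geq3$. For standard facts on slices and orbit types we refer to \cite{Bredon}.

\subsection{Two lemmas on representations}

\begin{lemma}\label{L:two}
Let $\fn\subset\Hom(Z,R)$ be a subspace, where $Z$ and $R\neq0$ are Euclidean spaces. Suppose that evaluation at some pair $(w,w')$ maps $\fn$ onto $R^2$.
\begin{enumerate}[(a)]
\item A vector annihilated by $\Omega(X,Y)$ for all $X,Y\in\fn$ is annihilated by $\fn$. In particular these operators do not all vanish.
\item There is no orthogonal splitting $Z=\HH\oplus Z'$ for which each $\Omega(X,Y)$ is zero on $Z'$ and is left multiplication by an imaginary quaternion on $\HH$.
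\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $e$ is such a vector, then $\scal{Ye,Xw}=\scal{Xe,Yw}$ for all $X,Y\in\fn$. So $Xw=0$ implies $Xe=0$, and likewise $Xw'=0$ implies $Xe=0$. Every element of $\fn$ is the sum of one that kills $w$ and one that kills $w'$.

(b) Given such a splitting, (a) lets us regard $\fn$ as a subspace of $\Hom(\HH,R)$. Let $I_1,I_2,I_3$ be the right multiplications by the imaginary units. They are orthogonal to the left multiplications, so $2\tr(X^TYI_a)=\tr(\Omega(X,Y)I_a)=0$. Hence $\fn$, $\fn I_1$, $\fn I_2$, $\fn I_3$ are mutually orthogonal. This gives $\dim\fn\leq\dim R$, whereas $\dim\fn\geq2\dim R$.
\end{proof}

The next lemma is the only place where classification results enter. Its proof uses the index method of Andreev, Vinberg and \'Elashvili \cite{AVE67}. The \emph{index} of a real representation $T$ of a compact simple Lie algebra is $\ind(T)=\tr_T(\eta^2)/\tr(\ad\eta)^2$, for any $\eta\neq0$. It is additive in $T$. Consider the following table.
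\[
\begin{array}{c|ccccccc}
\text{algebra}&\fso(n)&\fsu(n)&\fsp(n)&\fg_2&\fso(7)&\fso(8)&\fso(9)\\
 & n\geq5&n\geq3&n\geq2&&&&\\ \hline
\text{module}&\R^n&\C^n&\HH^n&\R^7&\R^8&\R^8_\pm&\R^{16}\\
\text{index}&\frac1{n-2}&\frac1n&\frac1{n+1}&\frac14&\frac15&\frac16&\frac27
\end{array}
\]
We need two known facts about it, in which $\fso(5)=\fsp(2)$ and $\fso(6)=\fsu(4)$.
\begin{itemize}
\item If a compact connected subgroup of $\OO(Z)$ is transitive on the unit sphere, then any simple ideal of rank at least two in its Lie algebra acts on $Z$ by a representation in the table. This is the classification of Montgomery--Samelson and Borel, see \cite[7.13]{Besse}.
\item For the algebras in the table, every non-trivial irreducible real representation of index less than $1/2$ appears in the table. This is read off from the list in \cite{AVE67}, doubling the index for complex representations that have no real form.
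\end{itemize}

\begin{lemma}\label{L:Lie}
Let a compact connected Lie group $L$ act orthogonally on $Z$ and on $T$, transitively on the unit sphere of $Z$, with $\dim Z\geq2$. Let $\zeta\mapsto S_\zeta$ be an equivariant linear map from $Z$ to the symmetric endomorphisms of $T$. Suppose that some $S_\zeta$ is definite on a subspace of dimension $\dim Z-1$.

Then a principal isotropy algebra of $Z\oplus T\oplus T$ acts on $Z$ either trivially, or by left multiplications on the first summand of a splitting $Z=\HH\oplus\R^5$ and trivially on the second.
\end{lemma}
\begin{proof}
Take a generic point $(z,y,y')$, and let $\fj\subset\fl$ be the isotropy algebra of $(y,y')$. If $\fj$ acts on $Z$ through an abelian algebra, then the isotropy algebra $\fj_z$ acts trivially on $Z$. So we may assume that a simple ideal $\fs$ of $\fj$ acts non-trivially on $Z$.

\emph{Step 1: $\fs$ lies in a simple ideal $\fl_1$ of $\fl$.} This is a standard property of Hamiltonian actions, compare \cite{GS84}. Fix an invariant inner product on $\fl$, and define $\Phi:T\oplus T\to\fl$ by $\scal{\Phi(y,y'),\eta}=\scal{\eta y,y'}$. Let $\fc\supset\fj$ be the centralizer of $\Phi(y,y')$. At our point, $d\Phi$ is $\fj$-equivariant, has image $\fj^\perp$, and maps the tangent space of the orbit onto $\fc^\perp$. The slice representation is trivial, so $\fj$ acts trivially on $\fj^\perp/\fc^\perp\simeq\fc\cap\fj^\perp$. Thus $\fj$, and with it $\fs$, is an ideal of $\fc$. The claim follows because $\fc$ is the direct sum of its intersections with the center and the simple ideals of $\fl$.

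\emph{Step 2: $Z$ and the non-trivial summands of $T$, as $\fl_1$-modules, are in the table.} The algebra $\fs$ fixes the linear form $\zeta\mapsto\scal{S_\zeta y,y}$, which is non-zero for generic $y$. On the other hand $\fl_1$ fixes no non-zero vector of the irreducible $L$-module $Z$. So $\fs\neq\fl_1$. Hence $\fl_1$ has rank at least two, and $(\fl_1,Z)$ is in the table.

As an $\fs$-module, $T\oplus T$ is the sum of $\fl/\fj$ and a trivial module. Therefore
\[2\tr_T(\eta^2)=\tr_{\fl_1}(\ad\eta)^2-\tr_{\fs}(\ad\eta)^2\qquad\text{for }\eta\in\fs,\]
and $\ind(T)<1/2$ for $\fl_1$. Write $T=T^0\oplus T^1$, where $T^0$ is the fixed space of $\fl_1$.

\emph{Step 3: $Z$ is a summand of the $\fl_1$-module $\Sym^2(T^1)$.} Suppose not. Then each $S_\zeta$ interchanges $T^0$ and $T^1$, so a subspace on which it is definite has dimension at most $\dim S_\zeta T^0$. For $t\in T^0$, the map $\zeta\mapsto S_\zeta t$ is $\fl_1$-equivariant. Hence
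\[\dim Z-1\leq\dim\Hom_{\fl_1}(Z,T)<\frac{\dim\End_{\fl_1}(Z)}{2\ind(Z)}.\]
In the order of the table, the right-hand side is $\frac{n-2}2$, $n$, $2n+2$, $2$, $\frac52$, $3$, $\frac74$. In each case this is at most $\dim Z-1$, a contradiction.

\emph{Step 4: the remaining cases.} We use Step 3, the bound $\ind(T^1)<1/2$, and the fact that $\fs\neq0$ fixes a generic pair of vectors in $T^1$. Irreducible real modules are denoted by their dimensions where convenient.
\begin{itemize}
\item For $\fsu(n)$ with $n\geq5$, and $\fsp(n)$ with $n\geq3$, the module $T^1$ is a multiple of $Z$. The action of the center of the group contradicts Step 3.
\item For $\fso(n)$, the module $T^1$ cannot be a multiple of $\R^n$, because none of the three irreducible summands of $\R^n\otimes\R^n$ is in the table.
\item For $\fsu(3)$, $\fsu(4)$, $\fg_2$ and $\fsp(2)$, all indices are at least $1/4$, so $T^1$ is irreducible. The real symmetric squares of $\C^3$, $\C^4$ and $\R^7$ are $1+8+12$, $1+15+20$ and $1+27$, which contradicts Step 3. A generic pair in $\HH^2$ has trivial isotropy in $\fsp(2)$.
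\item For $\fso(7)$, the module $T^1$ contains $\R^8$. As $\Sym^2\R^8=1+35$, it has a second summand. A generic pair in $\R^8$ has isotropy $\fsu(3)$, which acts on the second summand as $\C^3$ plus a trivial module. So a generic pair in $T^1$ has trivial isotropy.
\item For $\fso(9)$, the module $T^1$ is $\R^{16}$ or $\R^{16}\oplus\R^9$. In the latter case a generic pair in $\R^9$ leaves $\fso(7)$ acting on $\R^8\oplus\R^8$, so the isotropy is again trivial. Thus $T^1=\R^{16}$, and $Z=\R^9$ because $\Sym^2\R^{16}=1+9+126$.
\item For $\fso(8)$, the module $T^1$ has at most two summands. The tensor product of two $8$-dimensional modules is $1+28+35$ if they are equivalent, and the third $8$-dimensional module plus $56$ if not. Up to triality, $T^1=\R^8_+\oplus\R^8_-$ and $Z$ is the vector module $\R^8$.
\end{itemize}

Only the last two cases survive. In both, $Z\oplus T^1$ is a sum of inequivalent $\fl_1$-modules of real type, so the ideal complementary to $\fl_1$ acts trivially on it. In $\fso(8)$, a generic pair in $\R^8_+$ has isotropy $\fsu(4)$, which acts on the other two $8$-dimensional modules as $\C^4$. A generic pair in $\R^8_-$ then leaves $\fsu(2)$, acting on $\R^8$ as $\HH\oplus\R^4$. If $\fl_1=\fso(8)$, fixing $z$ reduces this to zero. If $\fl_1=\fso(9)$, fixing $z$ first leaves $\fso(8)$, with $Z=\R\oplus\R^8$ and $T^1=\R^8_+\oplus\R^8_-$, and we obtain the second alternative of the lemma.
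\end{proof}

\subsection{Slices at focal points}
For $v\in W$, write $\nu_v=(\fk v)^\perp$ and $\fm_v=\{X\in\fm\mid Xv=0\}$. Note that $v\in\nu_v$, and that $\zeta\in\nu_v$ if and only if $v\in\nu_\zeta$. By (H1),
\begin{equation}\label{E:sym}
\scal{Xv,Y\zeta}=\scal{X\zeta,Yv}\qquad\text{for } X,Y\in\fm,\ \zeta\in\nu_v.
\end{equation}
The shape operator $S^v_\zeta$ of the orbit $Kv$ is, up to sign, the symmetric endomorphism of $\fk v$ given by $\scal{S^v_\zeta\eta v,\eta'v}=\scal{\eta\zeta,\eta'v}$ for $\eta,\eta'\in\fk$.

Let $W^\circ$ be the open dense set of principal points $x\in W$ that are the first entry of a triple as in (H2). For $x\in W^\circ$ and $\xi\in\nu_x$, equation \eqref{E:sym} shows that
\[X\xi=H_{x,\xi}\,Xx\qquad (X\in\fm)\]
defines a symmetric operator $H_{x,\xi}$ on $N$, depending smoothly on $(x,\xi)$. For an eigenvalue $\lambda$, with eigenspace $N_\lambda$, put $v_\lambda=\xi-\lambda x$. Then $x\in\nu_{v_\lambda}$, and
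\[\fm v_\lambda=N_\lambda^\perp,\qquad \fm_{v_\lambda}=\{X\in\fm\mid Xx\in N_\lambda\}\supset\fm_x.\]
If $X\in\fm_x$ and $Y\in\fm_{v_\lambda}$, then
\begin{equation}\label{E:focal}
\Omega(X,Y)v_\lambda=0,\qquad\Omega(X,Y)x=X^TYx.
\end{equation}
By (H2) we can choose $X,Y$ with $X^TYx\neq0$. Since $\Omega(X,Y)\xi=\lambda\,\Omega(X,Y)x$, we conclude:
\begin{equation}\label{E:spec}
\text{every eigenvalue of $H_{x,\xi}$ is an eigenvalue of $S^x_\xi$.}
\end{equation}

\begin{definition}
A pair $(x,\xi)$, with $x\in W^\circ$ and $\xi\in\nu_x$, is \emph{admissible} if the line $\xi+\R x$ meets no orbit-type stratum whose image in $W/K$ has codimension two or more.
\end{definition}

The admissible pairs are open and dense among the pairs with $x\in W^\circ$ and $\xi\in\nu_x$. Openness holds because the excluded strata form a closed cone that does not contain $x$. For density, note that all pairs form a manifold of dimension $\dim W+\dim(W/K)$. Those whose line meets a stratum $\Sigma$ have the form $(x,v+sx)$ with $v\in\Sigma$, $x\in\nu_v$ and $s\in\R$, and so depend on at most $\dim W+\dim(\Sigma/K)+1$ parameters.

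Let $(x,\xi)$ be admissible, and let $\lambda$ be an eigenvalue of $H_{x,\xi}$. Decompose orthogonally
\[W=T_\lambda\oplus F_\lambda\oplus Z_\lambda,\]
where $T_\lambda=\fk v_\lambda$, and $F_\lambda$ is the fixed space of the isotropy group $K_{v_\lambda}$ in $\nu_{v_\lambda}$. Let $z_\lambda$ be the $Z_\lambda$-component of $x$. By \eqref{E:focal},
\begin{equation}\label{E:inZ}
X^TN_\lambda\subset\fk_{v_\lambda}x=\fk_{v_\lambda}z_\lambda\subset Z_\lambda\qquad\text{for } X\in\fm_x,
\end{equation}
and $\fk_{v_\lambda}z_\lambda\neq0$. So $z_\lambda\neq0$, $\dim Z_\lambda\geq2$, and $v_\lambda$ is not principal. By admissibility $Z_\lambda/K_{v_\lambda}$ has dimension one. Hence the identity component of $K_{v_\lambda}$ is transitive on the unit sphere of $Z_\lambda$.

\begin{lemma}\label{L:blocks}
Every $X\in\fm_{v_\lambda}$ satisfies $XZ_\lambda\subset N_\lambda$, $XF_\lambda=0$ and $XT_\lambda\subset N_\lambda^\perp$.
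\end{lemma}
\begin{proof}
Write $v=v_\lambda$. By \eqref{E:sym}, $X\nu_v$ is orthogonal to $\fm v=N_\lambda^\perp$, which is the first statement. The second follows from Lemma \ref{L:two}(a) with $\fn=\fm_v$, since $\fm_v\supset\fm_x$ and $\Omega(\fm_v,\fm_v)\subset\fk_v$.

For $g\in K$ near the identity, \eqref{E:spec} confines the spectrum of $H_{gx,g\xi}$ to a finite set independent of $g$. By continuity the multiplicity of $\lambda$ is constant, and so is the rank of the map $Y\mapsto Ygv$ on $\fm$. Given $\eta\in\fk$, we can therefore extend $X$ to a smooth curve $X_s\in\fm$ with $X_se^{s\eta}v=0$. Differentiating gives $X\eta v\in\fm v=N_\lambda^\perp$.
\end{proof}

\subsection{Orthogonality}

\begin{lemma}\label{L:orth}
If $(x,\xi)$ is admissible and $\lambda\neq\mu$ are eigenvalues of $H_{x,\xi}$, then $z_\lambda$ is orthogonal to $Z_\mu$.
\end{lemma}
\begin{proof}
We have $v_\lambda=v_\mu+(\mu-\lambda)x$, so $\eta v_\lambda=(\mu-\lambda)\eta z_\mu$ for $\eta\in\fk_{v_\mu}$. These vectors fill $Z_\mu\cap z_\mu^\perp$, which is therefore contained in $T_\lambda$. Hence the $Z_\mu$-component of $z_\lambda$ is $cz_\mu$ for some $c\in\R$, and it is enough to prove $\scal{z_\lambda,z_\mu}=0$. This statement is symmetric in $\lambda$ and $\mu$, so we may assume $\dim Z_\lambda\leq\dim Z_\mu$.

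Suppose $c\neq0$. For $\eta\in\fk_{v_\mu}$,
\[\scal{S^{v_\lambda}_{z_\lambda}\eta v_\lambda,\eta v_\lambda}=\scal{\eta z_\lambda,\eta v_\lambda}=c(\mu-\lambda)|\eta z_\mu|^2.\]
So this shape operator is definite on a subspace of dimension $\dim Z_\mu-1\geq\dim Z_\lambda-1$. Thus Lemma \ref{L:Lie} applies to the identity component $L$ of $K_{v_\lambda}$, acting on $Z_\lambda$ and $T_\lambda$.

Choose generic $w,w'\in W$, with $T_\lambda$-components $y,y'$. Then $(x,w,w')$ is as in (H2). Also $(z_\lambda,y,y')$ is a principal point for $L$, because $L$ is transitive on the directions in $Z_\lambda$. Consider all $X\in\fm_x$ with $Xw,Xw'\in N_\lambda$. By Lemma \ref{L:blocks}, they kill $y$ and $y'$, and their restrictions to $Z_\lambda$ form a space $\fn\subset\Hom(Z_\lambda,N_\lambda)$ which evaluates onto $N_\lambda^2$ at the $Z_\lambda$-components of $w,w'$.

For two such maps $X,Y$, the operator $\Omega(X,Y)\in\fk$ kills $v_\lambda$, $x$, $y$ and $y'$. It therefore lies in the isotropy algebra of $(z_\lambda,y,y')$ in $\fl$, and its restriction to $Z_\lambda$ is $\Omega(X|_{Z_\lambda},Y|_{Z_\lambda})$. The two alternatives in Lemma \ref{L:Lie} now contradict the two parts of Lemma \ref{L:two}.
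\end{proof}

\begin{proposition}\label{P:focal}\
\begin{enumerate}[(a)]
\item If $(x,\xi)$ is admissible, then $YZ_\lambda\subset N_\lambda$ for every $Y\in\fm$ and every eigenvalue $\lambda$ of $H_{x,\xi}$.
\item For all $x\in W^\circ$, $\xi\in\nu_x$, $X\in\fm_x$ and $Y\in\fm$, the operator $YX^T$ commutes with $H_{x,\xi}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Write $v=v_\lambda$. By \eqref{E:sym}, each $\zeta\in\nu_v$ defines a symmetric operator $R_\zeta$ on $N_\lambda^\perp=\fm v$, linear in $\zeta$, such that $R_\zeta Yv$ is the $N_\lambda^\perp$-component of $Y\zeta$ for all $Y\in\fm$. We must show that $R_\zeta=0$ for $\zeta\in Z_\lambda$.

Let $n\in N_\mu$ with $\mu\neq\lambda$, and choose $Y\in\fm$ with $Yx=n$. Then $Yv=(\mu-\lambda)n$, so $R_x$ acts on $N_\mu$ as the scalar $(\mu-\lambda)^{-1}$. Moreover $Y\in\fm_{v_\mu}$, so Lemmas \ref{L:orth} and \ref{L:blocks} give $Yz_\lambda\perp N_\mu$. Thus $\scal{R_{z_\lambda}n,n}=0$, and we conclude that $\tr(R_{z_\lambda}R_x)=0$.

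For $x'\in\nu_v$ close to $x$, the pair $(x',v+\lambda x')$ is admissible. It has $\lambda$ as an eigenvalue, with the same point $v$ and the same eigenspace $(\fm v)^\perp$. So $\tr(R_{z'}R_{x'})=0$, where $z'$ is the $Z_\lambda$-component of $x'$. This is a polynomial identity in $x'$, so it holds on all of $\nu_v$. Taking $x'=\zeta\in Z_\lambda$ gives $\tr(R_\zeta^2)=0$.

(b) For admissible pairs, \eqref{E:inZ} and (a) show that $YX^T$ preserves every $N_\lambda$. The general case follows by density, since $\fm_x$ varies continuously over $W^\circ$.
\end{proof}

\section{Rigidity}\label{S:rigidity}

We return to the notation of Section \ref{S:subspaces}. The statements below are trivial if $N=0$, so we assume $N\neq0$. For $f\in A$ and $x\in W^\circ$ we have $\nabla f(x)\in\nu_x$, and \eqref{E:der} says that
\begin{equation}\label{E:Hess}
H_{x,\nabla f(x)}=\Hess f(x)|_N.
\end{equation}

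\subsection{Third derivatives}

\begin{proposition}\label{P:cubic}
For all $f\in A$ and $w\in W$, the form $D^3f(w)$ vanishes on $N\times N\times N$.
\end{proposition}
\begin{proof}
Let $(x,\xi)$ be admissible, let $\lambda$ be an eigenvalue of $H_{x,\xi}$, and write $v=v_\lambda$, $z=z_\lambda$. Given $X\in\fm$, consider the family $\fm(t)$ of Subsection \ref{SS:transport}. For small $t$ the pair $(x,\xi)$ is admissible for $\fm(t)$. By \eqref{E:spec} and continuity, $\lambda$ remains an eigenvalue. The vectors $v$ and $z$ do not depend on $t$, because $K$ does not. So Proposition \ref{P:focal}(a) gives $\scal{Y_tv,Y'_tz}=0$ for all $Y,Y'\in\fm$. Differentiating,
\[\scal{b(X,Y)v,Y'z}=-\scal{Yv,b(X,Y')z}.\]
The left-hand side is symmetric in $X,Y$, and the right-hand side is symmetric in $X,Y'$. So this trilinear form is totally symmetric. It vanishes when $Y\in\fm_v$, and therefore also when $Y'\in\fm_v$.

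As $Y'$ runs through $\fm_v$, the vector $Y'z=Y'x$ runs through $N_\lambda$, by Lemma \ref{L:blocks}. Hence $b(X,Y)(\xi-\lambda x)$ is orthogonal to $N_\lambda$. This holds for every $\lambda$, so
\[b(X,Y)\xi=H_{x,\xi}\,b(X,Y)x.\]
By density, the same is true for all $x\in W^\circ$ and $\xi\in\nu_x$. Take $\xi=\nabla f(x)$. Then \eqref{E:Hess} and Lemma \ref{L:b} give the result at $x$, since $\fm x=N$. It extends to all of $W$ by continuity.
\end{proof}

\subsection{Second-order jets determine the algebra}
The next result is in the spirit of the theorem of Ferus \cite{Ferus80}, by which a parallel second fundamental form gives rise to ambient isometries. We say that a polynomial \emph{vanishes to order $d$} along $W$ if all its derivatives of order at most $d$ vanish on $W$.

\begin{proposition}\label{P:rigid}
Let $p,p'$ be regular, and let $g\in\OO(V)$ map $W=W_p$ onto $W_{p'}$. Suppose that, for all $f\in A$ and $w\in W$,
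\begin{equation}\label{E:jet}
f(gw)=f(w),\qquad g^{-1}\Hess f(gw)\,g|_N=\Hess f(w)|_N.
\end{equation}
Then $g\in\OO(A)$. Moreover, $\tilde X$ lies in the Lie algebra of $\OO(A)$ for every $X\in\fm$.
\end{proposition}
\begin{proof}
The maps $g_t$ of Subsection \ref{SS:transport} satisfy \eqref{E:jet}. Indeed, the first equation is \eqref{E:const}. For the second, let $n,n'\in N$. Since $\dot g_tN\subset W_t$ and the Hessian preserves $N_t$,
\[\tfrac{d}{dt}\scal{\Hess f(g_tw)g_tn,g_tn'}=D^3f(g_tw)(\dot g_tw,g_tn,g_tn').\]
This is zero by Proposition \ref{P:cubic}, applied to $p(t)$.

We prove by induction on $d$, for all triples $(p,p',g)$ as in the statement at once, that $\varphi=f\circ g-f$ vanishes to order $d$ along $W$. Along $W$, the gradients of $f$ and $f\circ g$ are tangent to $W$. So the case $d=2$ is just \eqref{E:jet}. It follows in particular that $g\,\fm(W)g^{-1}=\fm(W_{p'})$.

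Assume the claim for some $d\geq2$, and let $X\in\fm$. Write $(D_Xh)(v)=\scal{\nabla h(v),\tilde Xv}$. Applying the claim to $g_t$ and differentiating at $t=0$, we find that $D_Xf$ vanishes to order $d$ along $W$. The same argument for $p'$ and $gXg^{-1}$ shows that $D_X(f\circ g)$ does too. So both $\varphi$ and $D_X\varphi$ vanish to order $d$ along $W$. Taking the $d$-th derivative of $D_X\varphi$ at $w\in W$ now gives
\[D^{d+1}\varphi(w)(Xw,\cdot,\ldots,\cdot)=0.\]
For generic $w$, the vector $Xw$ is arbitrary in $N$. The form $D^{d+1}\varphi(w)$ also vanishes when one argument lies in $W$, because $D^d\varphi=0$ on $W$. Hence $\varphi$ vanishes to order $d+1$ along $W$.

Thus $\varphi=0$, that is, $g\in\OO(A)$. In particular $g_t\in\OO(A)$, and $\tilde X=\dot g_0$ lies in its Lie algebra.
\end{proof}

\subsection{The algebra of Hessians}
By Lemma \ref{L:der}, each $w\in W$ determines operators $E_a(w)$ on $N$ such that
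\[Xw=\sum_{a=1}^jE_a(w)Xx_a\qquad\text{for all } X\in\fm.\]
If $w=m(p)$, then $E_a(w)=\partial_am(p)|_N\in\E$. This defines a linear map $e=(E_1,\ldots,E_j):W\to\E^j$.

\begin{proposition}\label{P:onto}
The map $e:W\to\E^j$ is surjective.
\end{proposition}
\begin{proof}
We first show that $YX^T$ commutes with $\E$ for all $X,Y\in\fm$. By continuity it is enough to consider $H=\Hess f(x)|_N$ with $x\in W^\circ$. Let $\fm^H$ be the space of all $X\in\fm$ such that $YX^T$ commutes with $H$ for every $Y\in\fm$. By Proposition \ref{P:focal}(b) and \eqref{E:Hess}, it contains $\fm_x$.

Let $X\in\fm_x$, $Y\in\fm$, and $\eta=[\tilde Y,\tilde X]$. This operator acts as $\Omega(X,Y)$ on $W$, and as $XY^T-YX^T$ on $N$. By Proposition \ref{P:rigid} it lies in the Lie algebra of $\OO(A)$, so conjugation by $\exp(s\eta)$ preserves $\fm$. It also preserves $\fm^H$, because $\eta|_N$ commutes with $H$. Hence $\eta X-X\eta\in\fm^H$. The value of this element at $x$ is $-XX^TYx$.

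Such values span $N$. Indeed, given $n\neq0$ in $N$, we can choose $X\in\fm_x$ with $X^Tn\neq0$ and $Y$ with $Yx=n$, and then $\scal{XX^TYx,n}\neq0$. So $\fm^Hx=N$. Together with $\fm_x\subset\fm^H$, this gives $\fm^H=\fm$.

Now write an arbitrary $w\in W$ as $w_0+\sum_iX_i^Tn_i$, where $\fm w_0=0$, $X_i\in\fm$ and $n_i\in N$. For $C\in\E$, the vector $w'=\sum_iX_i^TCn_i$ satisfies $Yw'=CYw$ for all $Y\in\fm$. In other words, $e(w')=Ce(w)$. So the image of $e$ is a left $\E$-submodule of $\E^j$. It contains the standard basis $e(x_1),\ldots,e(x_j)$.
\end{proof}

\section{Polarizations}\label{S:pol}

Let $k=j+1\geq4$. We write the points of $V^k$ as $(p,u)$, with $p\in V^j$ and $u=x_k\in V$.

\subsection{The test variable}\label{SS:test}
Let $B\subset\R[V^k]$ be any Laplacian algebra containing the inner products. It is preserved by the Euler operators $\frac12\Gamma_1(|x_a|^2,\cdot)$, so it is multi-graded. The partial Laplacians $\Delta_a$ shift the multi-degree in different ways, so each of them preserves $B$. As in \eqref{E:Gamma}, $B$ is then closed under $(F,F')\mapsto\scal{\nabla_aF,\nabla_aF'}$ for each $a$, where $\nabla_a$ is the gradient in $x_a$.

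Let $\J$ be the space of polynomial maps $E$ from $V^j$ to the symmetric endomorphisms of $V$ such that $\scal{E(p)u,u}\in A^{(k)}$.

\begin{lemma}\label{L:test}
Let $m,m'\in\M$, $f\in A$, and $E,P\in\J$.
\begin{enumerate}[(a)]
\item $A^{(k)}$ contains $\scal{m,u}$, $\scal{m,m'}$, $f\circ m$, $\tr E$ and $\tr(EP)$.
\item $\J$ contains $I$, $mm^T$, $\Hess f\circ m$, $\sum_a\partial_am\,(\partial_am)^T$ and $PEP$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $m:V^j\to V$ is a polynomial map with $\scal{m,u}\in A^{(k)}$. Pairing $u$-gradients with this function shows that $A^{(k)}$ is preserved by differentiation in $u$ in the direction $m(p)$. Similarly, it is preserved by differentiation in $x_1$ in the direction $u$, which gives $f(u)\in A^{(k)}$. Since $m$ does not depend on $u$, Taylor's formula now yields
\[f(u+m(p))\in A^{(k)}.\]
The components of degrees $0,1,2$ in $u$ are $f\circ m$, $\scal{\nabla f\circ m,u}$ and $\frac12\scal{(\Hess f\circ m)u,u}$. By induction, $\scal{m,u}\in A^{(k)}$ for all $m\in\M$, and the claims about $f\circ m$ and $\Hess f\circ m$ follow.

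Pairing the $u$-gradients of $\scal{m,u}$ and $\scal{m',u}$ gives $\scal{m,m'}$. The functions $|u|^2$, $\scal{m,u}^2$ and $\sum_{a\leq j}|\nabla_a\scal{m,u}|^2$ account for $I$, $mm^T$ and $\sum_a\partial_am\,(\partial_am)^T$. Pairing $u$-gradients also shows that $\J$ is closed under $E\bullet P=(EP+PE)/2$, so it contains $PEP=2P\bullet(P\bullet E)-P^2\bullet E$. Traces are obtained by applying the Laplacian in $u$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{MT:hom}]
Let $p$ be regular, and suppose that every element of $A^{(k)}$ takes the same value at $(p,u)$ and at $(p',u')$. We use primes for the objects attached to $p'$. By Lemma \ref{L:test}(a), the rule $m(p)\mapsto m(p')$ defines a linear isometry $g_W$ from $W$ onto $W'$. It preserves every $f\in A$, sends $p$ to $p'$, and sends the $W$-component of $u$ to the $W'$-component of $u'$. In particular $p'$ is regular.

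So the points $(p,u)$ with $p$ regular form a non-empty open union of level sets of $A^{(k)}$. By Theorem \ref{T:MR}(b), it is enough to extend $g_W$ to an element of $\OO(A)$ that sends $u$ to $u'$. We may assume $N\neq0$. Let $n\in N$ and $n'\in N'$ be the remaining components of $u$ and $u'$.

\emph{Step 1: matching the symmetric elements of $\E$ and $\E'$.} For $E\in\J$ we have $\tr E(p)^2=\tr E(p')^2$. So $E(p)\mapsto E(p')$ is a well-defined injective linear map. Choose $m_i\in\M$ such that the $m_i(p)$ form an orthonormal basis of $W$. Then $P=I-\sum_im_im_i^T\in\J$ is the projection onto $N$ at $p$, and the projection onto $N'$ at $p'$. Hence
\[\theta:(PEP)(p)|_N\longmapsto(PEP)(p')|_{N'}\qquad(E\in\J)\]
is well-defined and linear. By Lemma \ref{L:test} and the definition of $\J$,
\begin{equation}\label{E:theta}
\tr\theta(C)=\tr C,\qquad\tr(\theta(C)\theta(D))=\tr(CD),\qquad\scal{\theta(C)n',n'}=\scal{Cn,n}.
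\end{equation}
Put $Q(w)=\sum_aE_a(w)E_a(w)^T$. Lemma \ref{L:test}(b) shows that, for $w\in W$ and $f\in A$,
\begin{equation}\label{E:match}
\theta(Q(w))=Q'(g_Ww),\qquad\theta(\Hess f(w)|_N)=\Hess f(g_Ww)|_{N'}.
\end{equation}
By Proposition \ref{P:onto}, the operators $Q(w)$ include $CC^T$ for every $C\in\E$, so they span the symmetric elements of $\E$. The same holds at $p'$. Thus $\theta$ maps the symmetric elements of $\E$ onto those of $\E'$.

\emph{Step 2: matching the algebras.} Give $\E^j$ and $(\E')^j$ the trace inner products. Since $|e(w)|^2=\tr Q(w)$, the rule $e(w)\mapsto e'(g_Ww)$ defines an isometry $\gamma$ from $\E^j$ onto $(\E')^j$. For symmetric $C\in\E$,
\[\scal{Ce(w),e(w)}=\tr(CQ(w))=\tr(\theta(C)Q'(g_Ww))=\scal{\theta(C)\gamma e(w),\gamma e(w)}.\]
So $\gamma$ intertwines left multiplication by $C$ with left multiplication by $\theta(C)$. The algebras $\E$ and $\E'$ are generated by symmetric elements, and they act faithfully by left multiplication. Therefore conjugation by $\gamma$ defines an algebra isomorphism $\Theta:\E\to\E'$, which commutes with transposition and agrees with $\theta$ on symmetric elements.

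\emph{Step 3: extending the isometry.} The first and third equations in \eqref{E:theta} hold for $\Theta$ and all $C\in\E$, because skew-symmetric elements contribute zero to both sides. By the third, $Cn\mapsto\Theta(C)n'$ is an isometric isomorphism of modules $\E n\to\E'n'$. By the first, $N$ and $N'$ have the same character, and hence so do the orthogonal complements of these two submodules. These complements are semisimple, so they are isomorphic, and polar decomposition makes the isomorphism isometric.

We obtain an isometry $g_N:N\to N'$ with $g_Nn=n'$ and $g_NC=\Theta(C)g_N$ for all $C\in\E$. The map $g=g_W\oplus g_N$ sends $(p,u)$ to $(p',u')$, and it satisfies \eqref{E:jet} by \eqref{E:match}. By Proposition \ref{P:rigid}, $g\in\OO(A)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MC:FFT}]
Let $A$ be the smallest Laplacian algebra containing $\mathcal S$. Then $\mathcal S\subset A\subset\R[V]^G$, so $\OO(A)=G$. The algebra in the statement is $A^{(k)}$, and Theorem \ref{MT:hom} applies. The choice $\mathcal S=\R[V]^G$ is allowed because invariants separate orbits, so that its stabilizer has the same orbits as $G$.
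\end{proof}

\begin{proof}[Proof of Corollary \ref{MC:IIT}]
If (a) holds, then $A$ is Laplacian and $A^{(4)}\subset\R[V^4]^G$, which gives (b). Clearly (b) implies (c). Let $B\subset\R[V^4]$ be an algebra as in (c). It is multi-graded by Subsection \ref{SS:test}, so $A$ consists of the elements of $B$ that depend only on $x_1$. Hence $A$ is Laplacian, and $B\supset A^{(4)}=\R[V^4]^{\OO(A)}$. Restricting to the first variable gives $A\supset\R[V]^{\OO(A)}$. The reverse inclusion holds by definition, so (a) follows.
\end{proof}

\subsection{Fewer variables}

\begin{remark}\label{R:albert}
Of the four variables, one is the test variable, and three are used in Lemma \ref{L:orth}. Three cannot be lowered to two, because Proposition \ref{P:cubic} is false for $j=2$. Let $V$ be the space of traceless Hermitian $3\times3$ matrices over the octonions, and let $A=\R[V]^{F_4}$, which is generated by $\tr(v^2)$ and $\tr(v^3)$. Up to the action of $F_4$, a generic pair generates the subspace $W$ of matrices with complex entries. The cubic invariant does not vanish on $W^\perp$.

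This shows that the case $k=3$ needs a further argument. We do not claim that it is a counterexample to the equality in Theorem \ref{MT:hom}, and the question of Mendes and Radeschi remains open for $k=2,3$.
\end{remark}

\end{document}
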